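\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{redrule}{Rule}

\newcommand{\Oof}{\mathcal{O}}
\newcommand{\CDSR}{\textsc{CDS-R}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}

\title{Short Proofs for the Parameterized Complexity of\\ Connected Dominating Set Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Connected Dominating Set Reconfiguration} problem (\CDSR) asks whether one connected dominating set of a graph can be turned into another by adding and removing single vertices, passing only through connected dominating sets of size at most~$k$. Lokshtanov, Mouawad, Panolan and Siebertz proved that \CDSR{} is \Wone-hard on $5$-degenerate graphs when parameterized by $k+\ell$, where $\ell$ bounds the number of steps, and that it has a polynomial kernel on planar graphs when parameterized by~$k$. We give short, self-contained proofs of both theorems. Our reduction already produces $3$-degenerate graphs, which is best possible. Our kernel has $\Oof(k^3)$ vertices and is a minor of the input graph. It needs three reduction rules and no plane embedding.
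\end{abstract}

\section{Introduction}

Reconfiguration problems concern the way in which the feasible solutions of an instance are linked by small modifications. Given two solutions, we want to know whether some series of modifications leads from the first to the second without ever losing feasibility. The survey~\cite{survey} describes what is known about the parameterized complexity of such questions.

Here the solutions are the connected dominating sets of a graph $G$ that have at most $k$ vertices, and the modifications are those of the \emph{Token Addition/Removal} model (\textsf{TAR}). That is, a \emph{reconfiguration sequence} of length $\ell$ is a sequence $D_0,\ldots,D_\ell$ of solutions in which consecutive sets differ by the addition or the removal of one vertex. An instance $(G,S,T,k)$ of \textsc{Connected Dominating Set Reconfiguration} (\CDSR) is positive if such a sequence leads from the solution $S$ to the solution $T$. For the parameter $k+\ell$, the input also specifies an upper bound $\ell$ on its length.

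Without the connectivity requirement, the problem is fixed-parameter tractable in $k$ on all biclique-free classes~\cite{sparse}. Lokshtanov, Mouawad, Panolan and Siebertz~\cite{LMPS} obtained two main results for the connected variant: \Wone-hardness in $k+\ell$ on $5$-degenerate graphs, and a polynomial kernel in $k$ on planar graphs. Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite{tape} later showed that the token jumping version, parameterized by $k$ alone, is \textsf{XL}-complete even on $5$-degenerate graphs of treewidth at most $13$. That result does not cover the parameter $k+\ell$, for which bounded treewidth makes the problem tractable. Hardness in $k+\ell$ on degenerate graphs is also known for the reconfiguration of shortest paths~\cite{spr}. We know of no proof of the planar kernel other than that of~\cite{LMPS}. In this paper we reprove both results of~\cite{LMPS}, each in a stronger form.

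We begin with hardness. To test for a clique of size $r$, the reduction of~\cite{LMPS} moves a subdivided star through $20r^2$ modified copies of the input graph. It must then argue that the star keeps representing the same vertices while it travels. We retain the idea of testing one star at a time, as well as their way of passing from colored connected subgraphs to connected dominating sets. The difference is that our tokens on the clique vertices stay where they are. Two other tokens walk along a track, and each step along the track certifies one star. The resulting graphs are $3$-degenerate (Theorem~\ref{thm:hard}), whereas the problem is tractable on $2$-degenerate graphs (Remark~\ref{rem:two}).

We then consider planar graphs. The kernel of~\cite{LMPS} imports a domination core from the theory of nowhere dense classes and applies five reduction rules, recomputing the core as it goes. Its two main rules are justified by examining the faces between many parallel paths in an embedding. We also start from a domination core, a notion due to Dawar and Kreutzer~\cite{DK}, but we ask for slightly more: every solution should dominate the rest of the graph \emph{from within the core}. Such a core can be picked greedily, and it is computed only once. It allows us to delete every edge whose ends have nested neighborhoods in the core, which does the work of both edge deletion rules of~\cite{LMPS}. A second rule removes duplicates, and a third contracts a star, taking over the role of their rule for parallel paths. A packing argument then leaves $\Oof(k^3)$ vertices (Theorem~\ref{thm:kernel}). Planarity is used only through the bound on the number of edges and the absence of $K_{3,3}$. As with the kernel of Bousquet and Cranston for independent sets~\cite{BC}, the argument therefore extends to $K_{3,t}$-minor-free graphs (Remark~\ref{rem:minor}).

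Section~\ref{sec:prelims} collects notation and two elementary facts. Section~\ref{sec:hard} contains the reduction and Section~\ref{sec:planar} the kernel. The only outside results needed for the two theorems are the \Wone-hardness of \textsc{Multicolored Clique} and the standard consequences of Euler's formula.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and $[r]=\{1,\ldots,r\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of a vertex $v$. A \emph{neighbor of a set} $X$ is a vertex outside $X$ that is adjacent to some vertex of $X$; an edge is regarded as the set of its two ends. The set $X$ is \emph{connected} if $G[X]$ is connected, and it \emph{dominates} $Y$ if $Y\subseteq\bigcup_{v\in X}N[v]$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A graph is \emph{$d$-degenerate} if it can be emptied by repeatedly deleting a vertex of degree at most $d$. A \emph{homomorphism} from $G$ to $G'$ is a map $V(G)\to V(G')$ that sends edges to edges.

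Once $k$ is fixed, a \emph{solution} of $G$ is a connected dominating set with at most $k$ vertices. Two solutions are \emph{equivalent} if a reconfiguration sequence joins them.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] If $D$ is a solution, $D\subseteq D'$ and $|D'|\le k$, then $D'$ is a solution equivalent to $D$.
\item[(b)] A surjective homomorphism from $G$ to $G'$ maps equivalent solutions of $G$ to equivalent solutions of $G'$.
\end{enumerate}
\end{observation}

\begin{proof}
Every superset of a connected dominating set is again one, which gives (a). A surjective homomorphism preserves connectivity, domination and inclusion, and does not increase the size of a set. So (b) follows from (a).
\end{proof}

\begin{lemma}\label{lem:euler}
Let $G$ be planar and $X\subseteq V(G)$. A family of disjoint connected sets in $G-X$, each with at least three neighbors in $X$, has at most $2|X|$ members.
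\end{lemma}

\begin{proof}
Contract each of the $m$ members to a vertex. Together with $X$, these vertices span a bipartite planar graph with $m+|X|$ vertices and at least $3m$ edges. Hence $3m\le 2(m+|X|)$.
\end{proof}

\section{Hardness on degenerate graphs}\label{sec:hard}

An instance of \textsc{Multicolored Clique} is a graph $G$ whose vertex set is partitioned into nonempty independent sets $V_1,\ldots,V_r$. Deciding whether $G$ has a clique of size $r$ is \Wone-hard with parameter $r$, see~\cite{book}. We first encode this question by token jumps in a colored graph $F$, and then add domination.

\paragraph{Reduction from Multicolored Clique to token jumps.}
The graph $F$ has $m=2r+2$ color classes $V_1,\ldots,V_r,A,B,W_1,\ldots,W_r$. The sets $V_j$ are those of $G$, but the edges of $G$ are not copied.

Let $A=\{a_0,\ldots,a_r\}$ and $B=\{b_u : u\in V(G)\}$. For $u\in V_i$ we join $b_u$ to $a_{i-1}$ and $a_i$. We call $A\cup B$ the \emph{track}. A track vertex $p$ \emph{accepts} $v\in V(G)$ if $p\in A$, or if $p=b_u$ and $v\in N_G[u]$. The class $W_j$ consists of the following \emph{connectors}:
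\begin{itemize}
\item for each $p\in\{a_0,a_r\}$, one vertex adjacent to $p$ and to all of $V_j$;
\item for every other track vertex $p$ and every $v\in V_j$ that $p$ accepts, one vertex adjacent to $p$ and $v$.
\end{itemize}
There are no further edges. Thus $p$ and $v$ have a common neighbor if and only if $p$ accepts $v$. This neighbor is unique, and we denote it by $w(p,v)$.

A \emph{configuration} is a connected set of $F$ with exactly one vertex in each class. A \emph{jump} passes from one configuration to another by moving the token of one class within that class. The neighbors of $V_j$ lie in $W_j$, and each connector has exactly one neighbor on the track. This gives the following description.

\begin{observation}\label{obs:conf}
Vertices $v_j\in V_j$ and $w_j\in W_j$ for $j\in[r]$, together with $a\in A$ and $b\in B$, form a configuration if and only if $a$ is adjacent to $b$ and each $w_j$ is adjacent to $v_j$ and to one of $a,b$.
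\end{observation}

For adjacent track vertices $p,p'$ and a tuple $\bar v\in V_1\times\cdots\times V_r$ whose entries are all accepted by $p$, we therefore have the configuration
\[
Q(p,p',\bar v)=\{p,p'\}\cup\{v_j,\,w(p,v_j) : j\in[r]\}.
\]
Fix any tuple $\bar z$, and put $Q_s=Q(a_0,b_{z_1},\bar z)$ and $Q_t=Q(a_r,b_{z_r},\bar z)$.

\begin{lemma}\label{lem:forward}
If $G$ has a clique of size $r$, then at most $2(r+1)^2$ jumps lead from $Q_s$ to $Q_t$.
\end{lemma}

\begin{proof}
Let $\bar v$ be the clique, and let $p_0,\ldots,p_{2r+1}$ be the walk
\[
a_0,\ b_{v_1},\ a_1,\ b_{v_2},\ \ldots,\ b_{v_r},\ a_r,\ b_{z_r}.
\]
Each of $p_0,\ldots,p_{2r}$ accepts every $v_j$. The connectors at $a_0$ are adjacent to their whole sets $V_j$, so at most $r+1$ jumps turn $Q_s$ into $Q(p_0,p_1,\bar v)$. For $i=1,\ldots,2r$ we pass from $Q(p_{i-1},p_i,\bar v)$ to $Q(p_i,p_{i+1},\bar v)$ in at most $r+1$ jumps: first move each token on $w(p_{i-1},v_j)$ to $w(p_i,v_j)$, and then move the token on $p_{i-1}$ to $p_{i+1}$. Finally, the connectors at $a_r$ allow us to replace $\bar v$ by $\bar z$ in at most $r$ jumps.
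\end{proof}

\begin{lemma}\label{lem:backward}
If some sequence of jumps leads from $Q_s$ to $Q_t$, then $G$ has a clique of size $r$.
\end{lemma}

\begin{proof}
Keep only the part of the sequence from the last configuration that contains $a_0$ to the first later one that contains $a_r$. The token in $V_j$ can jump only if the occupied connector in $W_j$ has two neighbors in $V_j$. By Observation~\ref{obs:conf}, this requires $a_0$ or $a_r$ to be occupied both before and after the jump, which never happens in our part of the sequence. So the tokens in $V_1,\ldots,V_r$ rest on fixed vertices $v_1,\ldots,v_r$.

When the token in $A$ jumps, its old and new positions are both adjacent to the token in $B$, so its index changes by one. Hence for every $i\in[r]$ it jumps from $a_{i-1}$ to $a_i$ at some point, while the token in $B$ is on some $b_u$ with $u\in V_i$. The track neighbor of each occupied connector is occupied both before and after this jump, so it is $b_u$. Therefore $b_u$ accepts every $v_j$, that is, $v_1,\ldots,v_r\in N_G[u]$. As $V_i$ is independent, $u=v_i$. Thus each $v_i$ is adjacent in $G$ to all the other $v_j$.
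\end{proof}

\paragraph{Reduction from token jumps to CDS-R.}
This step follows~\cite{LMPS}. For each color class of $F$, add a \emph{hub} adjacent to all vertices of the class, and attach one pendant vertex to the hub. Call the resulting graph $H$, and let $Z$ be the set of its $m$ hubs.

\begin{theorem}\label{thm:hard}
On $3$-degenerate graphs, \CDSR{} is \Wone-hard for the parameter $k+\ell$.
\end{theorem}

\begin{proof}
We output $(H,Q_s\cup Z,Q_t\cup Z,k)$ with $k=2m+1$ and $\ell=4(r+1)^2$. This takes polynomial time.

A connected dominating set of $H$ contains every hub, because of the pendant vertices. It also meets every class, since otherwise the hub of that class would be cut off from the other hubs. So it has at least $2m$ vertices. If it has exactly $2m$, then the hubs are leaves in it. The solutions of size $2m$ are thus exactly the sets $Q\cup Z$ with $Q$ a configuration. A reconfiguration sequence alternates between the sizes $2m$ and $2m+1$, and successive sets of size $2m$ are equal or differ by a jump. Conversely, a jump can be carried out by an addition followed by a removal. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, there is a sequence of length at most $\ell$ if $G$ has a clique of size $r$, and there is no sequence at all otherwise.

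To see that $H$ is $3$-degenerate, first delete the connectors that are not adjacent to $a_0$ or $a_r$; they have degree $3$. Now the vertices of $V(G)\cup B$ have degree $3$, and we delete them. The remaining connectors then have degree $2$, and deleting them leaves a forest.
\end{proof}

\begin{remark}\label{rem:two}
Unless $\mathsf{FPT}=\Wone$, the constant $3$ cannot be lowered. Let $(G,S,T,k)$ be an instance with $G$ $2$-degenerate, and let $U$ be the vertex set of a component of $G-S$. The graph $G[U\cup S]$ has at most $2(|U|+k)$ edges, and at least $|U|$ of them join $U$ to $S$. So $G[U]$ is a tree with at most $2k+1$ additional edges, and $G$ has treewidth $\Oof(k)$. The existence of a sequence of length at most $\ell$ is expressed by a first-order sentence that depends only on $k$ and $\ell$. Model checking is fixed-parameter tractable in the treewidth and the length of the sentence, by Courcelle's theorem (see~\cite{book}).
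\end{remark}

\section{A polynomial kernel on planar graphs}\label{sec:planar}

Let $(G,S,T,k)$ be an instance with $G$ planar. We first compute a set $C$ of $\Oof(k^3)$ vertices that takes care of domination. After that, only connectivity has to be watched, and we shrink $G-C$ while leaving $G[C]$ untouched.

\subsection{Strong domination cores}

Given $C\subseteq V(G)$, the \emph{projection} of a vertex $x\notin C$ is $\pi(x)=N(x)\cap C$.

\begin{definition}
A set $C$ with $S\cup T\subseteq C\subseteq V(G)$ is a \emph{strong core} if every set of at most $k$ vertices that dominates $C$ meets $\pi(x)$ for all $x\notin C$.
\end{definition}

If $C$ is a strong core, then the solutions are exactly the connected sets of size at most $k$ that dominate $C$. Moreover, if $\pi(x)=\{u\}$ for some $x\notin C$, then $u$ belongs to every solution.

The following construction adapts the greedy counting argument of Fafianie and Kratsch for \textsc{Hitting Set}~\cite{FK} to closed neighborhoods. Thresholds of this kind were used for \textsc{Dominating Set} on biclique-free graphs by Philip, Raman and Sikdar~\cite{PRS}.

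\begin{lemma}\label{lem:core}
A strong core of size $\Oof(k^3)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
For a nonempty set $A$ of vertices let $M(A)=\bigcap_{a\in A}N[a]$. Put $f_3=5$, $f_2=kf_3+1$ and $f_1=kf_2+1$. Greedily choose an inclusion-maximal set $C_0\subseteq V(G)$ such that
\[
|M(A)\cap C_0|\le f_{|A|}\qquad\text{whenever } |A|\in\{1,2\}.
\]
Call such an $A$ \emph{tight} if equality holds. The inequality is also true for $|A|=3$, because three vertices of a planar graph have at most two common neighbors. Let $C$ be the union of $C_0$, $S$, $T$ and all tight sets.

Since $S$ dominates $C_0$, we have $|C_0|\le kf_1$. Each vertex of a tight set dominates at least $f_2\ge 6$ vertices of $C_0$, so by Lemma~\ref{lem:euler} at most $2|C_0|$ of these vertices lie outside $C_0$. Hence $|C|\le 3kf_1+2k=\Oof(k^3)$.

Let $x\notin C$. By the maximality of $C_0$ there is a tight set $A$ with $x\in M(A)$, and so $A\subseteq\pi(x)$. Suppose that a set $D$ of at most $k$ vertices dominates $C$ and misses $A$. Then the sets $M(A+d)$ with $d\in D$ cover $M(A)\cap C_0$. This gives $f_{|A|}\le kf_{|A|+1}$, a contradiction.
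\end{proof}

We fix this set $C$ for the rest of the paper. It will never have to be recomputed, for the following reason.

\begin{observation}\label{obs:keep}
Let $G'$ be a graph with $G'[C]=G[C]$ in which every vertex outside $C$ has the same projection as some vertex of $G-C$. Then $C$ is a strong core of $G'$. In particular, $S$ and $T$ are solutions of $G'$.
\end{observation}

\begin{proof}
Take a set of at most $k$ vertices that dominates $C$ in $G'$, and replace each of its vertices outside $C$ by a vertex of $G-C$ with the same projection. The new set dominates $C$ in $G$, so it meets every projection. Both sets have the same intersection with $C$.
\end{proof}

\subsection{Reduction rules}

We always apply the first applicable rule below, and we keep the name $G$ for the current graph. Each rule produces a proper minor $G'$ of $G$ to which Observation~\ref{obs:keep} applies. A rule is \emph{safe} if $S$ and $T$ are equivalent in $G'$ exactly when they are equivalent in $G$.

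\begin{redrule}\label{rule:edge}
If $xy$ is an edge of $G-C$ with $\pi(x)\subseteq\pi(y)$, delete this edge.
\end{redrule}

\begin{redrule}\label{rule:fold}
If $W\subseteq V(G)\setminus C$ has one or two vertices, and some homomorphism from $G$ to $G-W$ fixes all vertices outside $W$, delete $W$.
\end{redrule}

\begin{lemma}\label{lem:easy}
Rules~\ref{rule:edge} and~\ref{rule:fold} are safe.
\end{lemma}

\begin{proof}
In both cases a solution of $G'$ is connected in $G$ and dominates $C$, so it is a solution of $G$. This gives one direction. For Rule~\ref{rule:edge}, every solution of $G$ contains a vertex of $\pi(x)$, which is a common neighbor of $x$ and $y$. It therefore stays connected in $G'$, and it still dominates $C$. For Rule~\ref{rule:fold}, apply Observation~\ref{obs:basic}(b).
\end{proof}

When Rule~\ref{rule:edge} does not apply, the ends of each edge of $G-C$ have incomparable projections. This has the following consequence.

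\begin{observation}\label{obs:edge}
If Rule~\ref{rule:edge} does not apply, then every edge of $G-C$ has at least two neighbors in $C$. If it has exactly two, say $u$ and $v$, then its ends have the projections $\{u\}$ and $\{v\}$.
\end{observation}

For $y\notin C$, let $L_i(y)$ be the set of vertices at distance exactly $i$ from $y$ in $G-C$.

\begin{redrule}\label{rule:star}
Suppose that $L_2(y)\neq\emptyset$ and that $L_0(y)\cup\cdots\cup L_3(y)$ has exactly two neighbors in $C$. Delete $y$ and identify the vertices of $L_1(y)$ into a single new vertex $x$.
\end{redrule}

Write $L_i=L_i(y)$. By Observation~\ref{obs:edge} we can name the two neighbors $u$ and $v$ so that the vertices of $L_0\cup L_2$ have projection $\{v\}$ and those of $L_1\cup L_3$ have projection $\{u\}$. In particular, each of $L_0,\ldots,L_3$ is independent, and $N_{G'}(x)=L_2+u$. So $G'$ arises from $G$ by contracting the star $L_0\cup L_1$ and deleting the edge from the new vertex to $v$. It is indeed a minor of $G$, and it has no new projections.

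\begin{lemma}\label{lem:star}
Rule~\ref{rule:star} is safe.
\end{lemma}

\begin{proof}
Map $L_1$ to $x$, map $y$ to any vertex of $L_2$, and fix all other vertices. This is a surjective homomorphism from $G$ to $G'$, so Observation~\ref{obs:basic}(b) gives one direction.

For the other direction, choose for each $w\in L_2$ a neighbor $x_w\in L_1$ in $G$. Let $D$ be a solution of $G'$; it contains $u$ and $v$. If $x\in D$ and $D\cap L_2\ne\emptyset$, the \emph{lifts} of $D$ are the sets $D-x+x_w$ with $w\in D\cap L_2$. Otherwise the only lift of $D$ is $D-x$. We claim that the lifts of $D$ are pairwise equivalent solutions of $G$.

In the second case, either $x\notin D$, or $x$ is a leaf of $G'[D]$ attached to $u$. So $D-x$ is connected and dominates $C$, as required.

In the first case let $R=D\setminus(L_2+x)$. This set dominates $C$, because the removed vertices dominate only $u$ and $v$ in $C$. As $D$ is connected, each component of $G[R]=G'[R]$ contains a neighbor of $L_2+x$, that is, a vertex of $\{u,v\}\cup L_3$. Since $L_3\subseteq N(u)$, each component contains $u$ or $v$. Also $|R|\le k-2$. It follows that
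\[
R+a+b\ \text{ is a solution of $G$ for every edge $ab$ of }G[L_0\cup L_1\cup L_2],
\]
as one end of $ab$ is adjacent to $u$ and the other to $v$. The lift $D-x+x_w$ contains $R+w+x_w$, so it is a solution equivalent to that set. If $D$ contains distinct $w,w'\in L_2$, then $|R|\le k-3$. For consecutive edges $ab$ and $bc$ of the walk $w,x_w,y,x_{w'},w'$, the solutions $R+a+b$ and $R+b+c$ are then equivalent through $R+a+b+c$. Hence the lifts given by $w$ and $w'$ are equivalent, and the claim is proved.

If $D\subseteq D'$ are solutions of $G'$, then each lift of $D$ is contained in some lift of $D'$. By the claim and Observation~\ref{obs:basic}(a), all lifts of all sets in a reconfiguration sequence of $G'$ are therefore equivalent in $G$. Since $S$ and $T$ are their own lifts, we are done.
\end{proof}

It remains to count the vertices that survive.

\begin{lemma}\label{lem:size}
If none of the three rules applies, then $|V(G)|\le 7^5|C|+k^2$.
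\end{lemma}

\begin{proof}
Let $X_0=C$. For $i=0,\ldots,3$, take a maximal family of disjoint connected sets in $G-X_i$, each with at most three vertices and at least three neighbors in $X_i$. Add their vertices to $X_i$ to obtain $X_{i+1}$. Lemma~\ref{lem:euler} gives $|X_{i+1}|\le 7|X_i|$. By maximality, a connected set of at most three vertices in $G-X_{i+1}$ has at most two neighbors in $X_i$. Each edge of $G-C$ already has two neighbors in $C$, by Observation~\ref{obs:edge}. We conclude the following.
\begin{enumerate}
\item[(i)] An edge of $G-X_{i+1}$ has no neighbor in $X_i\setminus C$. So every edge of $G-C$ that shares an end with it lies in $G-X_i$.
\item[(ii)] Two edges of $G-X_1$ that share an end have the same two neighbors in $C$.
\end{enumerate}

Let $yz$ be an edge of $G-X_4$. Three applications of (i) show that the connected set $L_0(y)\cup\cdots\cup L_3(y)$ avoids $X_1$. By (ii), it has exactly two neighbors in $C$. As Rule~\ref{rule:star} does not apply, $L_2(y)$ is empty. Moreover, $L_1(y)$ is independent by Observation~\ref{obs:edge}, so $y$ is the only neighbor of $z$ in $G-C$. By symmetry, $\{y,z\}$ is a component of $G-C$. The projections of its two vertices are $\{u\}$ and $\{v\}$ for distinct $u,v\in S$. If two such components had the same pair $\{u,v\}$, then Rule~\ref{rule:fold} would map one onto the other. Thus at most $k^2$ vertices lie on edges of $G-X_4$.

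Every other vertex outside $X_4$ has a nonempty neighborhood contained in $X_4$. These neighborhoods are distinct, again by Rule~\ref{rule:fold}. At most $|X_4|$ of them have size one. At most $3|X_4|$ have size two, since they are the edges of a minor of $G$ with vertex set $X_4$. At most $2|X_4|$ are larger, by Lemma~\ref{lem:euler}. Altogether $|V(G)|\le 7|X_4|+k^2\le 7^5|C|+k^2$.
\end{proof}

\begin{theorem}\label{thm:kernel}
Given an instance $(G,S,T,k)$ of \CDSR{} with $G$ planar, one can compute in polynomial time an equivalent instance $(G',S,T,k)$ in which $G'$ is a minor of $G$ with $\Oof(k^3)$ vertices. In particular, on planar graphs \CDSR{} has a polynomial kernel and is fixed-parameter tractable for the parameter $k$.
\end{theorem}

\begin{proof}
Compute $C$ by Lemma~\ref{lem:core} and apply the rules for as long as possible. Each rule can be tested in polynomial time; for Rule~\ref{rule:fold} we try all $\Oof(|V(G)|^4)$ choices of $W$ and of the images of its vertices. Each application decreases $|V(G)|+|E(G)|$. The result is an equivalent instance by Lemmas~\ref{lem:easy} and~\ref{lem:star}, and Lemma~\ref{lem:size} bounds its size.
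\end{proof}

\begin{remark}\label{rem:minor}
For every fixed $t\ge3$, the same rules give a polynomial kernel on $K_{3,t}$-minor-free graphs, and hence on graphs of bounded genus. Only three estimates change. In Lemma~\ref{lem:euler} the bound becomes $(t-1)|X|^3$, since no three vertices of $X$ are neighbors of $t$ common members of the family. In Lemma~\ref{lem:core} we take $f_3=t+2$. In Lemma~\ref{lem:size} we bound the number of neighborhoods of size two by $|X_4|^2$.
\end{remark}

\end{document}
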